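\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaa}{Theorem A$'$}
\newtheorem*{thmc}{Theorem C}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}

\begin{document}

\title[Positive Lyapunov exponents by a scalar recurrence]{Positive Lyapunov Exponents for Szeg\H o Cocycles by a Scalar Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Z.~Zhang's theorem on uniformly positive Lyapunov exponents for analytic quasiperiodic Szeg\H o cocycles. It follows a single entry of the transfer matrix, which obeys a three-term recurrence, and it uses nothing deeper than Jensen's formula. The same argument covers Schr\"odinger cocycles. It also determines the Szeg\H o exponent up to a bounded error for all values of the parameters, including those near the exceptional set.
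\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The subject of this note is the main theorem of \cite{zhang}, a lower bound for the Lyapunov exponents of strongly coupled Szeg\H o cocycles. We fix notation and then describe the earlier work.

\subsection{\textbf{Cocycles and Lyapunov exponents}}
Write $\T=\R/\Z$. For $\alpha\in\T$, rational or not, and a continuous map $A:\T\to SL(2,\C)$, put $A_0=Id$ and $A_n(x)=A(x+(n-1)\alpha)\cdots A(x)$. The Lyapunov exponent is
\begin{equation}\label{eq:L}
L(\alpha,A)=\lim_{n\to\infty}\frac1n\int_\T\ln\|A_n(x)\|\,dx
=\inf_{n\ge1}\frac1n\int_\T\ln\|A_n(x)\|\,dx\ge0 .
\end{equation}

\subsection{\textbf{Lower bounds for Schr\"odinger cocycles}}
A potential $v:\T\to\R$, an energy $E\in\R$ and a coupling $\lambda>0$ define
$$A^{(E-\lambda v)}(x)=\begin{pmatrix}E-\lambda v(x)&-1\\1&0\end{pmatrix}.$$
Positivity of the exponent at large coupling is due to Herman \cite{herman} for trigonometric polynomials and to Sorets and Spencer \cite{sorets} for nonconstant analytic $v$. The idea of \cite{sorets} is to move the phase to a complex line on which $E-\lambda v$ has no zeros. Bourgain and Goldstein \cite[Section 14]{bg} gave another proof, in which compactness makes the choice of line uniform in $E$. Duarte and Klein \cite[Proposition 6.1]{dk} return to the real line by convexity of means, and Klein \cite[Section 3]{klein} applies this to determinants of block Jacobi matrices. Finer asymptotics are in \cite{hanmarx}.

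\subsection{\textbf{Lower bounds for Szeg\H o cocycles}}
Let $\D$ be the open unit disk. A continuous $f:\T\to\D$ and a point $E\in\partial\D$ define
$$A^{(E,f)}(x)=\frac{1}{\sqrt E\,\sqrt{1-|f(x)|^2}}
\begin{pmatrix}E&-\overline{f(x)}\\-Ef(x)&1\end{pmatrix}.$$
The choice of $\sqrt E$ does not affect norms. These matrices lie in the group
$$SU(1,1)=\left\{\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix}:|a|^2-|b|^2=1\right\}.$$
They generate the orthogonal polynomials on the unit circle with Verblunsky coefficients $f(x+n\alpha)$.

Simon \cite[Section 10.16]{simon} raised the problem of an analogue of Herman's bound. Damanik and Kr\"uger \cite{damanik} found almost periodic examples and asked for quasiperiodic ones. Zhang \cite{zhang} supplied these in Theorem A below, which was later used to obtain localization \cite{wang}. His proof, the only one of the full statement known to us, computes the polar decomposition of the complexified cocycle, establishes uniform hyperbolicity off the real line, and then uses the quantization of Avila's acceleration \cite{avila}.

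We show that all three steps can be dropped. When $|f|$ is constant, one entry of $A_n$ satisfies, after normalization,
$$P_{n+1}=(1+w_n)P_n-(1-|f|^2)\,w_nP_{n-1},\qquad
w_n=\frac{Ef(x+n\alpha)}{f(x+(n-1)\alpha)} .$$
The small parameter $1-|f|^2$ and the exceptional case $w_n\equiv-1$ can both be read off this formula.

The ingredients have precedents. The formula is a form of the classical three-term recurrence for orthogonal polynomials on the circle \cite[(18.33.6)]{dlmf}. Kr\"uger \cite[Section 2]{kruger} used a related tridiagonal form, with coefficients of constant modulus, for the skew-shift. Lemma~\ref{lem:growth} below is a scalar version of the argument of \cite{sorets,bg,dk,klein}. Our contributions are the reduction of all of Theorem A to that lemma, and the two-sided estimate in Theorem C.

\section{\textbf{Statement of main results}}

\subsection{\textbf{Analytic Szeg\H o cocycles}}
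Fix $k\in\Z$ and a nonconstant real analytic $\theta:\T\to\R$. We take $f=\lambda v$, where
$$v(x)=e^{2\pi i[kx+\theta(x)]},\qquad 0<\lambda<1,$$
and we write $\rho=\sqrt{1-\lambda^2}$. The periods of $\theta$ form a proper closed subgroup of $\T$, so they are the multiples of $1/q$ for some integer $q\ge1$. Let
$$\CF=\left\{\left(\tfrac pq,\,-e^{-2\pi ikp/q}\right):p=0,1,\dots,q-1\right\}\subset\T\times\partial\D .$$

\begin{thma}[Zhang]
For each compact $\CC\subset(\T\times\partial\D)\setminus\CF$ there is a real number $c_0=c_0(\theta,k,\CC)$ with
$$L(\alpha,A^{(E,\lambda v)})\ge-\tfrac12\ln(1-\lambda)+c_0
\qquad\text{whenever }(\alpha,E)\in\CC,\ 0<\lambda<1 .$$
If $(\alpha,E)\in\CF$, then $L(\alpha,A^{(E,\lambda v)})=0$ for every $0<\lambda<1$.
\end{thma}

The method also shows how the two cases fit together. Write $E=e^{2\pi it}$, and let $d(\alpha,E)$ be the Euclidean distance to $\CF$ in the coordinates $(\alpha,t)\in\T^2$. Put $\ln^+s=\ln\max(1,s)$.

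\begin{thmc}
There is $C=C(\theta,k)$ such that, for all $\alpha\in\T$, $E\in\partial\D$ and $0<\lambda<1$,
$$\left|L(\alpha,A^{(E,\lambda v)})-\ln^+\frac{d(\alpha,E)}{\sqrt{1-\lambda^2}}\right|\le C .$$
\end{thmc}

In particular, the exponent is uniformly positive on $\partial\D$ once the distance from $\alpha$ to the multiples of $1/q$ exceeds $e^C\sqrt{1-\lambda^2}$. (We skip the letter B, which in \cite{zhang} labels separate results on $C^1$ cocycles that are not treated here.)

\subsection{\textbf{Analytic Schr\"odinger cocycles}}
As in \cite{zhang}, the argument has a Schr\"odinger counterpart.

\begin{thmaa}[Sorets--Spencer]
For each nonconstant real analytic $v:\T\to\R$ there is $c_0=c_0(v)$ with $L(\alpha,A^{(E-\lambda v)})\ge\ln\lambda+c_0$ whenever $\alpha\in\T$, $E\in\R$ and $\lambda>0$.
\end{thmaa}

\subsection{\textbf{Outline}}
Section 3 estimates solutions of scalar recurrences. Together with Section 4.1 it forms the complete proof of Theorem A. Theorems A$'$ and C are proved in Sections 4.2 and 5. Section 6 compares the argument with the original one.

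\section{\textbf{Convexity and scalar recurrences}}

Fix $\delta>0$ and let $\Omega=\{z\in\C/\Z:|\Im z|\le2\delta\}$. Let $\CH$ be the space of functions on $\Omega$ that extend holomorphically to a neighborhood of $\Omega$, with norm $\|g\|=\max_\Omega|g|$. A nonzero element of $\CH$ has finitely many zeros.

\subsection{\textbf{Convexity of means}}
We include a proof of the following classical fact.

\begin{lemma}\label{lem:convex}
If $P\in\CH$ is nonzero, then $I(y)=\int_\T\ln|P(x+iy)|\,dx$ is finite and convex on $[-2\delta,2\delta]$.
\end{lemma}

\begin{proof}
Write $P(z)=h(z)\prod_j(e^{2\pi iz}-e^{2\pi iz_j})$, where $h\in\CH$ has no zeros. By Jensen's formula, the $j$th factor contributes the convex function $-2\pi\min(y,\Im z_j)$ to $I(y)$. The contribution of $h$ has derivative $-\Im\int_\T(h'/h)(x+iy)\,dx$, which is independent of $y$ by Cauchy's theorem.
\end{proof}

\subsection{\textbf{Growth of solutions}}
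Following \cite[Lemma 14.5]{bg}, we measure $g\in\CH$ by
$$m(g)=\max_{0\le y\le\delta}\ \min_{x\in\T}|g(x+iy)| .$$
The definition gives $m(g)\le\|g\|$, $m(cg)=|c|\,m(g)$ for $c\in\C$, and
$$|m(g)-m(h)|\le\|g-h\| .$$
If $g$ is nonzero, then $m(g)>0$, because finitely many zeros cannot meet every line. Thus \emph{$m$ has a positive minimum on each compact subset of $\CH\setminus\{0\}$.}

Given $\alpha\in\T$ and $g,r\in\CH$, define $P_n\in\CH$ by $P_0=0$, $P_1=1$ and
\begin{equation}\label{eq:rec}
P_{n+1}(z)=g(z+n\alpha)P_n(z)-r(z+n\alpha)P_{n-1}(z),\qquad n\ge1 .
\end{equation}
The number $R=\|g\|+\|r\|^{1/2}$ satisfies $\|g\|\le R$ and $\|g\|R+\|r\|\le R^2$. Hence, by induction,
\begin{equation}\label{eq:upper}
\|P_{n+1}\|\le\bigl(\|g\|+\|r\|^{1/2}\bigr)^n .
\end{equation}

\begin{lemma}\label{lem:growth}
If $g$ is nonzero and $4\|r\|\le m(g)^2$, then for all $n\ge1$
$$\frac1n\int_\T\ln|P_{n+1}(x)|\,dx\ge\ln\frac{m(g)^2}{6\|g\|}.$$
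\end{lemma}

\begin{proof}
Put $m=m(g)$ and choose $y\in[0,\delta]$ so that $|g|\ge m$ on the line $\Im z=y$. On this line $|P_n|\ge\frac m2|P_{n-1}|$ for every $n\ge1$. This is clear for $n=1$, and if it holds for $n$, then
$$|P_{n+1}|\ge m|P_n|-\tfrac{m^2}{4}|P_{n-1}|\ge\tfrac m2|P_n| .$$
So $|P_{n+1}|\ge(m/2)^n$ on the line. Also $\|r\|^{1/2}\le\frac12\|g\|$, so \eqref{eq:upper} gives $|P_{n+1}|\le(\frac32\|g\|)^n$ on $\Omega$. Lemma~\ref{lem:convex} with $P=P_{n+1}$ now yields
\[
I(0)\ge2I(y)-I(2y)\ge2n\ln\frac m2-n\ln\frac{3\|g\|}{2}=n\ln\frac{m^2}{6\|g\|}.\qedhere
\]
\end{proof}

\section{\textbf{Uniformly positive Lyapunov exponents}}

\subsection{\textbf{Proof of Theorem A}}
Choose $\delta$ so that $\theta\in\CH$. Write $A=A^{(E,\lambda v)}$ and $L=L(\alpha,A)$, and set
$$w(z)=\frac{Ev(z)}{v(z-\alpha)}=Ee^{2\pi i[k\alpha+\theta(z)-\theta(z-\alpha)]} .$$
The function $w\in\CH$ depends continuously on $(\alpha,E)$ and does not depend on $\lambda$. Let $K\ge1$ be the maximum of $\|w\|$ over $(\alpha,E)\in\T\times\partial\D$. Let $P_n$ be given by \eqref{eq:rec} with
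$$g=1+w,\qquad r=\rho^2w .$$

\medskip\noindent\textit{Step} 1: \textit{reduction to $P_n$.}
Fix $x\in\T$ and put $v_n=v(x+n\alpha)$ and $w_n=w(x+n\alpha)=Ev_n/v_{n-1}$. Let $(a_n,b_n)^T$ be the first column of $(\rho\sqrt E)^nA_n(x)$. Since $\bar v=1/v$ on $\T$, for $n\ge1$ we have
$$a_n=Ea_{n-1}-\lambda v_{n-1}^{-1}b_{n-1},\qquad
b_n=b_{n-1}-\lambda Ev_{n-1}a_{n-1}.$$
These give $\lambda v_{n-1}a_n+b_n=\rho^2b_{n-1}$, and therefore
$$b_{n+1}=b_n-w_n\,\lambda v_{n-1}a_n=(1+w_n)b_n-\rho^2w_nb_{n-1}.$$
As $b_0=0$ and $|b_1|=\lambda$, it follows that $|b_n|=\lambda|P_n(x)|$. A matrix in $SU(1,1)$ with lower left entry $b$ has norm at least $|b|$ and at most $\sqrt{1+|b|^2}+|b|\le1+2|b|$. Hence
\begin{equation}\label{eq:norm}
\lambda\rho^{-n}|P_n(x)|\le\|A_n(x)\|\le1+2\rho^{-n}|P_n(x)| .
\end{equation}

\medskip\noindent\textit{Step} 2: \textit{the exceptional set.}
We claim that $g\equiv0$ exactly when $(\alpha,E)\in\CF$. If $w\equiv-1$, the continuous function $\theta(x)-\theta(x-\alpha)$ takes values in a coset of $\Z$, so it is constant. The constant is its mean, which is $0$. Thus $\alpha$ is a period of $\theta$ and $Ee^{2\pi ik\alpha}=-1$, that is, $(\alpha,E)\in\CF$. The converse follows by substitution.

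On $\CF$ we therefore have $P_2\equiv0$. Then $\|A_2(x)\|\le1$ by \eqref{eq:norm}, and $L=0$ by \eqref{eq:L}.

\medskip\noindent\textit{Step} 3: \textit{the lower bound.}
For $(\alpha,E)\notin\CF$ and every $0<\lambda<1$ we have
\begin{equation}\label{eq:main}
L\ge\ln\frac{m(g)^2}{12K\rho}.
\end{equation}
If $m(g)^2\le12K\rho$, this holds because $L\ge0$. Otherwise $4\|r\|\le4K\rho^2\le m(g)^2$, and it follows from \eqref{eq:norm}, Lemma~\ref{lem:growth} and $\|g\|\le2K$.

By Step 2, the functions $g$ with $(\alpha,E)\in\CC$ form a compact subset of $\CH\setminus\{0\}$. So $m(g)\ge\mu$ on $\CC$ for some $\mu=\mu(\theta,k,\CC)>0$. Since $\rho^2\le2(1-\lambda)$, inequality \eqref{eq:main} proves the theorem with $c_0=\ln\bigl(\mu^2/(12\sqrt2\,K)\bigr)$.\qed

\subsection{\textbf{The Schr\"odinger case: proof of Theorem A$'$}}
Choose $\delta$ so that $v\in\CH$. Write $A=A^{(E-\lambda v)}$, and take $g=E-\lambda v$ and $r=1$ in \eqref{eq:rec}. By induction, the first column of $A_n(x+\alpha)$ is $(P_{n+1}(x),P_n(x))^T$.

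Put $s=|E|+\lambda$. Then $g/s$ belongs to the compact set
$$\{a-bv:a,b\in\R,\ |a|+|b|=1\},$$
which omits $0$ because $v$ is nonconstant. Hence $\mu s\le m(g)\le\|g\|\le Ms$, where $\mu,M>0$ depend only on $v$. We conclude that
$$L(\alpha,A)\ge\ln\frac{\mu^2s}{6M}\ge\ln\lambda+\ln\frac{\mu^2}{6M}.$$
The first inequality comes from Lemma~\ref{lem:growth} if $\mu s\ge2$, and from $L(\alpha,A)\ge0$ and $\mu\le M$ if $\mu s<2$.\qed

\section{\textbf{Near the exceptional set: proof of Theorem C}}

We return to the notation of Section 4.1. All constants depend only on $\theta$ and $k$.

\medskip\noindent\textit{Step} 1.
With $d=d(\alpha,E)$, we show that there are $c_1,c_2>0$ such that
\begin{equation}\label{eq:dist}
c_1d\le m(g)\le\|g\|\le c_2d\qquad\text{for all }(\alpha,E).
\end{equation}
By compactness, it suffices to prove this near each point $(\alpha_0,e^{2\pi it_0})$ of $\CF$. At that point $w\equiv-1$, and $\alpha_0$ is a period of $\theta'$. For $(\alpha,t)=(\alpha_0+a,t_0+b)$ with $a,b$ small, Taylor's formula gives, uniformly on $\Omega$,
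$$g=-2\pi i\,[\,b+a(k+\theta')\,]+O(d^2),\qquad d^2=a^2+b^2 .$$
Since $\theta$ is periodic and nonconstant, $\theta'$ is nonconstant. So the functions $b+a(k+\theta')$ with $a^2+b^2=1$ form a compact subset of $\CH\setminus\{0\}$. As $m$ and $\|\cdot\|$ are homogeneous and $1$-Lipschitz, \eqref{eq:dist} follows for small $d$.

\medskip\noindent\textit{Step} 2.
By \eqref{eq:upper}, \eqref{eq:norm} and \eqref{eq:dist},
$$\|A_{n+1}(x)\|\le1+2\rho^{-1}\bigl(c_2d/\rho+\sqrt K\bigr)^n .$$
Since $K\ge1$, this gives
$$L\le\ln\bigl(c_2d/\rho+\sqrt K\bigr)\le\ln^+(d/\rho)+\ln\bigl(c_2+\sqrt K\bigr).$$

\medskip\noindent\textit{Step} 3.
Let $c_3=\max(1,2\sqrt K/c_1)$. If $d/\rho\ge c_3$, then $4\|r\|\le4K\rho^2\le m(g)^2$. In this case Lemma~\ref{lem:growth}, \eqref{eq:norm} and \eqref{eq:dist} give
$$L\ge\ln\frac{m(g)^2}{6\|g\|\rho}\ge\ln^+\frac d\rho+\ln\frac{c_1^2}{6c_2}.$$
If $d/\rho<c_3$, then $L\ge0\ge\ln^+(d/\rho)-\ln c_3$.\qed

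\section{\textbf{Discussion}}

The function $Ev(z)+v(z-\alpha)=v(z-\alpha)g(z)$ is also central in \cite[Section 4.1]{zhang}. There it emerges in the limit $\lambda\to1$, from an entry of a unitary matrix built out of the polar decomposition. In the recurrence, $g$ is an exact coefficient for every $\lambda$. This removes the decomposition, the study of its regularity, and the passage to the limit.

The invariant cone field of \cite{zhang} is replaced by the one-line induction in Lemma~\ref{lem:growth}. The acceleration serves in \cite{zhang} to bound the slope of a convex function. As in \cite{dk}, a crude upper bound at a greater height does the same job. We therefore need no analytic invariant directions, no smoothness of the exponent on uniformly hyperbolic cocycles, and no quantization. The vanishing on $\CF$, obtained in \cite{zhang} from spectral radii of periodic products, becomes the identity $P_2\equiv0$.

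The argument is limited to one frequency. It needs a complex translate of the torus on which $g$ has no zeros, and in several variables there may be no such translate near the real torus.

\end{document}
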